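\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{float}
\usepackage[boxed,section]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\norm}[2]{\lVert#2\rVert_{#1}}
\newcommand{\dist}[1]{\langle#1\rangle}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pen}{pen}

\begin{document}

\title{Nearly Optimal Sparse Fourier Transform: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
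\maketitle

\begin{abstract}
We revisit the task of finding a sparse approximation to the discrete
Fourier transform of a signal of length $n$. We give short,
self-contained proofs of the two running times obtained by Hassanieh,
Indyk, Katabi and Price:
\begin{itemize}
\item $O(k\log n)$, when the spectrum has at most $k$ non-zero entries
  and these are polynomially bounded integers, and
\item $O(\frac{k}{\eps}\log(n/k)\log(n/\delta))$, for an arbitrary
  signal $x$, with error at most $1+\eps$ times that of the best
  $k$-sparse approximation, plus $\delta\norm{2}{\wh{x}}$.
\end{itemize}
The proofs use neither flat window functions nor a $t$-ary search with
voting. Frequencies are located by a beam search over their low-order
bits, which is analyzed by a first-moment count. The window is a short
sum of Gaussians, and both algorithms stop after $O(\log\log n)$ rounds.
The time bounds hold on every execution.
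\end{abstract}

\section{Introduction}\label{sec:intro}

The Fast Fourier Transform (FFT) finds the spectrum $\wh{x}$ of a signal
$x$ of length $n$ in $O(n\log n)$ time. In compression, learning and
signal processing, one often wants only the $k\ll n$ dominant
frequencies, and these can be found without reading the whole signal.
Let $\Err(\wh{x},k)$ be the $\ell_2$ distance from $\wh{x}$ to the
nearest vector with at most $k$ non-zero entries. The standard goal is
the \emph{$\ell_2/\ell_2$ guarantee}: with probability at least $2/3$,
output $\wh{z}$ such that
\begin{equation}\label{e:l2l2}
  \norm{2}{\wh{x}-\wh{z}} \le (1+\eps)\Err(\wh{x},k)+\delta\norm{2}{\wh{x}}.
\end{equation}
Here $\delta$ is a precision parameter, typically $n^{-O(1)}$.

Sublinear algorithms were first found for the Hadamard
transform~\cite{GL,KM}, and then for the cyclic
transform~\cite{Man,GGIMS,GMS,HIKPa}. Hassanieh, Indyk, Katabi and
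Price~\cite{HIKP} achieved~\eqref{e:l2l2} in time
$O(\frac k\eps\log(n/k)\log(n/\delta))$, and recovered exactly sparse
spectra in time $O(k\log n)$. Subsequent work reduced the number of
samples~\cite{IKP,IK,Kap16,Kap17}, treated continuous
frequencies~\cite{PS}, and allowed arbitrary dimension~\cite{NSW,CL}.
The algorithms for discrete signals among these have larger running
times. We know of no later proof of the bounds of~\cite{HIKP} that is
simpler than the original.

The length of that proof comes mainly from two places:
\begin{enumerate}
\item Locating a frequency with only $O(\log(n/k))$ measurements takes
  a $\Theta(\log n)$-ary interval search with voting. Its analysis needs
  an equidistribution lemma for arithmetic progressions and a case
  analysis.
\item Subtracting the recovered coefficients quickly takes a family of
  flat windows of varying sharpness. These bring with them a random
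  frequency shift, a ``large offset'' event, an algorithm for the
  Gaussian distribution function, and a delicate choice of parameters.
\end{enumerate}

\paragraph{Results.}
We remove both ingredients and keep the full strength of the results.
As in~\cite{HIKP}, $n$ is a power of $2$. We prove:
\begin{itemize}
\item A $k$-sparse spectrum with entries in $\{-L,\dots,L\}$ can be
  recovered in time $O(k\log(nL))$ (Theorem~\ref{thm:exact};
  Theorem~3.8 of~\cite{HIKP}).
\item For every signal, \eqref{e:l2l2} can be achieved in time
  $O(\frac k\eps\log(n/k)\log(n/\delta))$ with an $O(k)$-sparse output
  (Theorem~\ref{thm:general}; Theorem~4.9 of~\cite{HIKP}).
\end{itemize}
The samples are non-adaptive, and no estimate of the noise level is
required. The time bounds are worst-case, where the original analysis
bounds the expectation. The proofs quote only textbook facts, such as
the FFT, linear-time selection and the Fourier transform of a Gaussian.
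We do not discuss the lower bounds in~\cite{HIKP}, and we make no
attempt to keep constants small.

\paragraph{Techniques -- overview.}
The outline is inherited from earlier work. A random dilation followed
by a filter hashes the spectrum into $B$ bins~\cite{GGIMS,GMS,HIKPa}.
Each bin proposes one frequency. The proposals are estimated by
medians, and the largest estimates are kept~\cite{CCF,PW}. The process
is then repeated on the residual, which is sparser but slightly
noisier~\cite{GLPS}. From~\cite{HIKP} we take the subtraction of known
coefficients from the bins instead of from the signal, and the use of
the phase difference between two time shifts to test a frequency.

\paragraph{New techniques -- location and estimation.}
We make one test for each bit of the frequency, starting from the least
significant bit. Any test may be wrong, and none is repeated. Instead,
each test depends on all the earlier bits, so the tests form a tree
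code. We decode it by keeping, at each level, the $\log(n/B)$ prefixes
that have failed the fewest tests. The only arithmetic fact this needs
is the one already needed for hashing (Claim~\ref{c:odd}). Location and
estimation then both follow from a single tail bound for the contents
of a bin (Lemma~\ref{l:point}).

The decoder is the classical beam search, or
$M$-algorithm~\cite{AM}. Grouping wrong paths by the point where they
leave the right one is standard in that literature; see for
example~\cite{BIPS}. Among Fourier algorithms, the closest location
procedure is Kapralov's~\cite{Kap16}, which finds one digit at a time
in a polylogarithmic base and repeats each test $\Theta(\log\log n)$
times. Cheraghchi and Lyu~\cite{CL} also search a tree of low-order
prefixes while tolerating occasional errors along a path. Their search
runs over the whole spectrum, with different tests, in time polynomial
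in $k\log n$.

\paragraph{New techniques -- updating the signal.}
Flatness is used in~\cite{HIKP} to make most values of the window
computable in constant time. We give this up and let every value cost
$O(\sqrt{\log(n/\delta)})$. This is affordable because our failure
probabilities fall doubly exponentially, so there are only
$O(\log\log n)$ rounds. The window can then be a plain sum of
$O(\sqrt{\log(n/\delta)})$ Gaussians, wide enough that no frequency
falls between two bins. It is a discrete variant of the smoothed box
of~\cite{HIKPa,HIKP}. Dividing by the response of a non-flat filter is
done in~\cite{IK,Kap16}, and rapidly shrinking sparsity parameters are
used in~\cite{IPW}.

\paragraph{Organization of the paper.}
Section~\ref{sec:defs} defines the hashing, the window and the
parameters of the rounds. Section~\ref{sec:exact} shows how to compute
the bins and treats exactly sparse spectra. Section~\ref{sec:general}
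treats general signals. Section~\ref{sec:window} proves the properties
of the window, and Section~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:defs}

\paragraph{Notation.}
Write $\ex(v)=e^{2\pi\mathbf{i}v}$, and let $\dist{v}$ be the distance
from $v$ to the nearest integer, so that $|\ex(v)-1|\ge4\dist{v}$.
Times and frequencies lie in $\Z_n$, and the transform is normalized by
\[
  x_t=\frac1{\sqrt n}\sum_{f\in\Z_n}\wh{x}_f\,\ex(ft/n).
\]
The expression $b\pm\Delta$ stands for a complex number within $\Delta$
of $b$. We allow real $K$ in $\Err(\cdot,K)$; for $K<1$ it is the
$\ell_2$ norm. Logarithms are to base $2$, and $\log(n/k)$ is read as at
least $1$ in time bounds.

We need two facts about probability. The first underlies multiply-shift
hashing~\cite{DHKP} and is Lemma~3.6 of~\cite{HIKPa}.

\begin{claim}\label{c:odd}
Let $M$ be a power of $2$, let $d\not\equiv0\pmod M$, and let $\sigma$
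be a uniformly random odd residue modulo $M$. Then
$\Pr[\dist{\sigma d/M}\le\gamma]\le4\gamma$ for all $\gamma>0$.
\end{claim}
\begin{proof}
Let $M'\ge2$ be the denominator of $d/M$ in lowest terms. Modulo $1$,
the number $\sigma d/M$ is uniform over the $M'/2$ odd multiples of
$1/M'$. At most $2\gamma M'$ odd integers lie in
$[-\gamma M',\gamma M']$.
\end{proof}

\begin{claim}\label{c:half}
If each of $d$ independent events has probability at most $p$, then at
least half of them occur with probability at most $2^dp^{\ceil{d/2}}$.
\end{claim}
\begin{proof}
Take a union bound over the sets of $\ceil{d/2}$ events.
\end{proof}

\paragraph{Definitions.}
Each algorithm fixes an integer $s\ge\sqrt{\ln n}$ that controls its
precision. We put
\[
  \Delta=e^{-s^2}\norm{1}{\wh{x}}.
\]
The number of bins $B$ is always a power of $2$ with $4\le B\le n/2$,
and bins are indexed modulo $B$.

\begin{definition}
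The \emph{window} $W\colon\R\to\R$ is the function of period $B$ given by
\[
  W(v)=\sum_{l=0}^{s}e^{-\pi(sv-l)^2}\quad\text{for }-1\le v<2,
  \qquad W(v)=0\quad\text{for }2\le v<B-1.
\]
\end{definition}

A value of $W$ takes $O(s)$ time to compute. The next lemma is proved
in Section~\ref{sec:window}.

\begin{lemma}\label{l:window}
We have $0\le W\le2$ everywhere and $W\ge0.4$ on $[0,1]$. There are
numbers $G_t$, each computable in $O(1)$ time, such that
\[
  \sum_{|t|\le s^2B}G_t\,\ex(tv/B)=W(v)\pm e^{-s^2}\qquad\text{for all }v\in\R.
\]
\end{lemma}

\begin{definition}
Given an odd $\sigma\in\Z_n$, a frequency $f$ has \emph{position}
$v_f=(\sigma f\bmod n)B/n$ and \emph{bin} $h(f)=\lfloor v_f\rfloor$. We
say that $f$ \emph{reaches} the three bins $h(f)-1$, $h(f)$ and
$h(f)+1$.
\end{definition}

Thus $W(v_f-h(f))\ge0.4$, and $W(v_f-j)=0$ unless $f$ reaches $j$. If
two distinct frequencies $f,f'$ reach a common bin, then
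$\dist{\sigma(f-f')/n}\le3/B$. By Claim~\ref{c:odd}, for a uniformly
random odd $\sigma$,
\begin{equation}\label{e:collide}
  \Pr[f\text{ and }f'\text{ reach a common bin}]\le12/B.
\end{equation}

Both algorithms use the same parameters, with $\eps=1$ in the exactly
sparse case. In round $q$ there are $B_q$ bins and at most $K_q$
coefficients still to be found, and each of these is missed with
probability $O(\theta_q)$.

\begin{definition}\label{d:rounds}
Let $\theta_0$ be a sufficiently small absolute constant, and let $B_0$
be the least power of $2$ that is at least $k/(\eps\theta_0^5)$. For
$q\ge0$ set
\[
  \theta_{q+1}=\theta_q^{1.1},\qquad B_{q+1}=B_q/2,\qquad
  K_q=\eps\,\theta_q^5B_q.
\]
The rounds are $q=0,\dots,R-1$, where $R$ is the first index with $K_R<1$.
\end{definition}

If $B_0>n/2$, then $n=O(k/\eps)$. In that case we run the FFT and keep
the $k$ largest coefficients, which meets both theorems. So we assume
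$B_0\le n/2$. Then $k\le K_0<2k$, and
\begin{equation}\label{e:rounds}
  K_{q+1}=\tfrac12\sqrt{\theta_q}\,K_q,\qquad
  \sum_q\sqrt{\theta_q}\le2\sqrt{\theta_0},\qquad
  R=O(\log\log n).
\end{equation}
The second bound holds because $\theta_{q+1}\le\theta_q/4$ for small
$\theta_0$. The third holds because $\theta_q^{-5}\le B_q\le n$ for
$q<R$, which also shows that $B_q\ge4$ in every round. Except in running
times, the constants hidden by $O(\cdot)$ do not depend on $\theta_0$.

\paragraph{Assumptions.}
We take $n$ to be a power of $2$, $1\le k\le n$, and
$\eps,\delta\in(0,1]$. As in~\cite{HIKP}, it costs unit time to read a
sample, draw a random index, or perform an arithmetic operation, a
rounding or an evaluation of an elementary function. The current
approximation $\wh{z}$ is a list of $O(k)$ index--value pairs, whose
repeated indices are merged at the end in $O(k\log k)$ time. The
\emph{residual} is $\wh{r}=\wh{x}-\wh{z}$. Every round uses fresh
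randomness, so we analyze it with its input residual fixed.

\section{Algorithm for the exactly sparse case}\label{sec:exact}

Algorithm~\ref{a:exact} has three procedures. \textsc{HashToBins}
computes the bins of the residual and is also used for general signals.
\textsc{ExactRound} recovers the coefficients that have a bin to
themselves, and \textsc{ExactSparseFFT} repeats it.

\begin{algorithm}[t]
\caption{Recovery of an exactly sparse spectrum}\label{a:exact}
\begin{algorithmic}
\Procedure{HashToBins}{$x,\wh{z},B,\sigma,a$}
  \State $u_j\gets\sqrt n\sum_{|t|\le s^2B}G_t\,x_{a+\sigma t}\,\ex(-tj/B)$ for all $j\in\Z_B$
  \For{each pair $(f,\wh{z}_f)$ in $\wh{z}$ and each bin $j$ that $f$ reaches}
    \State $u_j\gets u_j-W(v_f-j)\,\wh{z}_f\,\ex(af/n)$
  \EndFor
  \State \Return $u$
\EndProcedure
\Procedure{ExactRound}{$x,\wh{z},B$}
  \State Draw a uniformly random odd $\sigma\in\Z_n$, and set $\wh{w}\gets0$.
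  \State $u\gets\textsc{HashToBins}(x,\wh{z},B,\sigma,0)$,\quad
         $u'\gets\textsc{HashToBins}(x,\wh{z},B,\sigma,1)$
  \For{each $j$ with $|u_j|\ge1/4$}
    \State $i\gets$ the frequency for which $\ex(i/n)$ is closest to $u'_j/u_j$
    \State \textbf{if} $h(i)=j$ \textbf{then} $\wh{w}_i\gets$ the integer closest to $u_j/W(v_i-j)$
  \EndFor
  \State \Return $\wh{w}$
\EndProcedure
\Procedure{ExactSparseFFT}{$x,k,L$}
  \State $s\gets\ceil{\sqrt{\ln(100n^2L)}}$,\quad $\wh{z}\gets0$
  \State \textbf{for} $q=0,\dots,R-1$ \textbf{do} $\wh{z}\gets\wh{z}+\textsc{ExactRound}(x,\wh{z},B_q)$
  \State \Return $\wh{z}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of \textsc{HashToBins} and \textsc{ExactRound}.}

\begin{lemma}\label{l:hash}
For any signal $x$ and any $\wh{z}$ with $O(k)$ entries,
\textsc{HashToBins} takes $O(s^2B+sk)$ time and returns
\[
  u_j=\sum_fW(v_f-j)\,\wh{r}_f\,\ex(af/n)\pm\Delta .
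\]
\end{lemma}
\begin{proof}
Expand $x_{a+\sigma t}$ in frequencies and use
$\ex(\sigma ft/n)=\ex(tv_f/B)$. By Lemma~\ref{l:window}, the first line
of the procedure computes
\[
  \sum_f\wh{x}_f\,\ex(af/n)\sum_{|t|\le s^2B}G_t\,\ex\bigl(t(v_f-j)/B\bigr)
  =\sum_fW(v_f-j)\,\wh{x}_f\,\ex(af/n)\pm\Delta .
\]
The loop subtracts the corresponding sum for $\wh{z}$ exactly, in
$O(sk)$ time. To evaluate the first line, add up the terms
$G_tx_{a+\sigma t}$ in each class $t\bmod B$ and apply an FFT of length
$B$. This takes $O(s^2B+B\log B)=O(s^2B)$ time.
\end{proof}

In the rest of this section $\wh{x}$ has entries in $\{-L,\dots,L\}$,
so the choice of $s$ gives $\Delta\le1/(100n)$.

\begin{lemma}\label{l:exactround}
If $\wh{r}$ is an integer vector with at most $K$ non-zero entries, then
\textsc{ExactRound} returns an integer vector $\wh{w}$ with
$\E\norm{0}{\wh{r}-\wh{w}}\le48K^2/B$.
\end{lemma}
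\begin{proof}
Let $S=\supp(\wh{r})$. A bin reached by no element of $S$ has
$|u_j|\le\Delta$ and is skipped. Suppose that bin $j$ is reached by
exactly one $f\in S$. If it is not skipped, then Lemma~\ref{l:hash}
gives
\[
  |u'_j/u_j-\ex(f/n)|\le2\Delta/|u_j|\le8\Delta<2/n .
\]
The $n$th roots of unity are at least $4/n$ apart, so $i=f$. Hence the
bin writes nothing if $j\ne h(f)$. If $j=h(f)$, then
$|u_j|\ge0.4-\Delta>1/4$ and $u_j/W(v_f-j)=\wh{r}_f\pm2.5\Delta$, so the
bin writes $\wh{w}_f=\wh{r}_f$.

Call a bin \emph{crowded} if two elements of $S$ reach it, and let $c$
be the number of elements of $S$ that reach a crowded bin. Only bin
$h(i)$ can write $\wh{w}_i$. So if $\wh{w}_i\ne\wh{r}_i$, then $i$ is
one of these $c$ elements, or it was written by one of the at most $3c$
crowded bins. Finally, $\E c\le12K^2/B$ by~\eqref{e:collide}.
\end{proof}

\paragraph{Analysis of \textsc{ExactSparseFFT}.}

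\begin{theorem}\label{thm:exact}
If $\wh{x}\in\{-L,\dots,L\}^n$ has at most $k$ non-zero entries, then
\textsc{ExactSparseFFT} returns $\wh{x}$ with probability at least
$2/3$. It always takes $O(k\log(nL))$ time, which is $O(k\log n)$ for
$L=n^{O(1)}$.
\end{theorem}
\begin{proof}
Suppose that $\norm{0}{\wh{r}}\le K_q$ before round $q$, as is true for
$q=0$. By Lemma~\ref{l:exactround} and Markov's inequality,
$\norm{0}{\wh{r}}\le K_{q+1}$ after the round, except with probability
$48K_q^2/(B_qK_{q+1})\le96\sqrt{\theta_q}$. By~\eqref{e:rounds} these
probabilities add up to less than $1/3$. Since $K_R<1$, the final
residual is otherwise zero.

The list $\wh{z}$ never has more than $\sum_qB_q=O(k)$ entries. The
time is therefore $\sum_{q<R}O(s^2B_q+sk)=O(s^2k+Rsk)=O(s^2k)$.
\end{proof}

\section{Algorithm for the general case}\label{sec:general}

We now allow an arbitrary signal and prove~\eqref{e:l2l2}. The
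procedures are given in Algorithm~\ref{a:general}.

\subsection{Intuition}

\paragraph{Location.}
The bin of a frequency $i$ gives the high bits of $\sigma i$, so it is
enough to find the $D=\log(n/B)$ low bits of $i$. Suppose that $i$
dominates its bin. Shifting time by an odd multiple $\beta$ of
$n/2^\ell$ then multiplies the bin by about $\ex(i\beta/n)$, which lets
us test a guess for $i\bmod2^\ell$. Noise corrupts a small fraction of
the tests, so we cannot commit to a bit after one test. But a wrong
guess is likely to fail \emph{every} test from its first wrong bit
onward. Few wrong guesses therefore do as well as the right one, and a
list of $D$ guesses is long enough to retain it. The search takes
$O(D^2)$ time per bin, no more than we already spend computing the bins.

\paragraph{Estimation.}
We estimate each of the $B$ proposed frequencies by a median over fresh
hashings, and keep the $4K$ largest estimates. A coefficient that we
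were looking for may be left out. In that case many tail coefficients of
comparable size have been recovered instead, and removing them from the
residual pays for the loss.

\begin{algorithm}[t]
\caption{Recovery for general signals}\label{a:general}
\begin{algorithmic}
\Procedure{LocateSignal}{$x,\wh{z},B,\theta$}
  \State Draw a uniformly random odd $\sigma\in\Z_n$. Set $D\gets\log(n/B)$ and $\Lambda\gets\emptyset$.
  \For{$\ell=1,\dots,D$}
    \State Draw a uniform $a_\ell\in\Z_n$ and a uniform odd multiple $\beta_\ell\in\Z_n$ of $n/2^\ell$.
    \State $u^{\ell}\gets\textsc{HashToBins}(x,\wh{z},B,\sigma,a_\ell)$,\quad
           $\tilde u^{\ell}\gets\textsc{HashToBins}(x,\wh{z},B,\sigma,a_\ell+\beta_\ell)$
  \EndFor
  \For{$j=0,\dots,B-1$}
    \State $Q\gets\{0\}$
    \For{$\ell=1,\dots,D$}
      \State $Q\gets Q\cup(Q+2^{\ell-1})$
      \State Keep the (at most) $D$ elements of $Q$ with the least $\pen_\ell$. \Comment{See~\eqref{e:test}.}
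    \EndFor
    \State $g\gets$ an element of $Q$ with the least $\pen_D$
    \State Add $\sigma^{-1}\bigl(jn/B+(\sigma g\bmod n/B)\bigr)\bmod n$ to $\Lambda$.
  \EndFor
  \State \Return $\Lambda$
\EndProcedure
\Procedure{EstimateValues}{$x,\wh{z},B,K,\Lambda$}
  \State Draw $m=6+\ceil{\log(1/\eps)}$ independent uniform pairs $(\sigma,a)$, with $\sigma$ odd.
  \State For each pair, call \textsc{HashToBins} and compute $Y_i(\sigma,a)$ for all $i\in\Lambda$. \Comment{See~\eqref{e:Y}.}
  \State $\wh{w}_i\gets$ the median of these $m$ values, in real and imaginary parts separately.
  \State $J\gets$ the $\ceil{4K}$ indices $i\in\Lambda$ with the largest $|\wh{w}_i|$
  \State \Return $\wh{w}_J$, the restriction of $\wh{w}$ to $J$
\EndProcedure
\Procedure{SparseFFT}{$x,k,\eps,\delta$}
  \State $s\gets\ceil{\sqrt{\ln(2n/\delta)}}$,\quad $\wh{z}\gets0$
  \For{$q=0,\dots,R-1$}
    \State $\Lambda\gets\textsc{LocateSignal}(x,\wh{z},B_q,\theta_q)$
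    \State $\wh{z}\gets\wh{z}+\textsc{EstimateValues}(x,\wh{z},B_q,K_q,\Lambda)$
  \EndFor
  \State \Return $\wh{z}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Formal definitions}

Until Theorem~\ref{thm:general} we consider a single round, with
parameters $\theta$, $B$ and $K=\eps\theta^5B\ge1$. Let $S$ be the set
of the $\lfloor K\rfloor$ largest coordinates of $\wh{r}$. Let $N>0$ be
any number with
\[
  N\ge\Err^2(\wh{r},K)=\sum_{f\notin S}|\wh{r}_f|^2
  \qquad\text{and}\qquad N\ge n\Delta^2,
\]
and put $\mu^2=N/(\theta^4B)$. Note that $K\mu^2=\eps\theta N$. The
algorithm does not use $S$, $N$ or $\mu$.

For $u=\textsc{HashToBins}(x,\wh{z},B,\sigma,a)$, our estimate of
$\wh{r}_i$ is
\begin{equation}\label{e:Y}
  Y_i(\sigma,a)=\frac{u_{h(i)}\,\ex(-ai/n)}{W(v_i-h(i))}.
\end{equation}
The following bound is all that we need to know about it.

\begin{lemma}\label{l:point}
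Let $\sigma$ (odd) and $a$ be independent and uniform. For every
frequency $i$ and every $\lambda>0$,
\[
  \Pr\bigl[|Y_i(\sigma,a)-\wh{r}_i|>\lambda\bigr]
  =O\bigl(\theta^5+\theta^4\mu^2/\lambda^2\bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hash},
\[
  Y_i(\sigma,a)-\wh{r}_i=\sum_{f\ne i}c_f\,\wh{r}_f\,\ex\bigl(a(f-i)/n\bigr)\pm2.5\Delta,
  \qquad c_f=\frac{W(v_f-h(i))}{W(v_i-h(i))}.
\]
Each $c_f$ depends only on $\sigma$, lies in $[0,5]$, and
by~\eqref{e:collide} is non-zero with probability at most $12/B$. So
all terms with $f\in S$ vanish, except with probability
$12K/B\le12\theta^5$. Let $\eta$ be the sum of the remaining terms and
the additive error. The characters are orthogonal when averaged over
$a$, and $\Delta^2\le N/B$. Hence
\[
  \E|\eta|^2\le2\sum_{f\notin S\cup\{i\}}\E[c_f^2]\,|\wh{r}_f|^2+2(2.5\Delta)^2
  =O(N/B)=O(\theta^4\mu^2).
\]
Apply Markov's inequality to $|\eta|^2$.
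\end{proof}

It remains to define the penalties used by \textsc{LocateSignal}. In
bin $j$, an integer $g$ \emph{passes test $\ell$} if
\begin{equation}\label{e:test}
  |\tilde u^{\ell}_j-\ex(g\beta_\ell/n)\,u^{\ell}_j|\le\theta\,|u^{\ell}_j|,
\end{equation}
and otherwise \emph{fails} it. Let $\pen_\ell(g)$ be the number of tests
among $1,\dots,\ell$ that $g$ fails. This depends only on
$g\bmod2^\ell$, and it is obtained from $\pen_{\ell-1}(g)$ in constant
time. Ties are broken arbitrarily.

\subsection{Properties of \textsc{LocateSignal}}

The set $\Lambda$ has one frequency from each bin, so $|\Lambda|=B$.

\begin{lemma}\label{l:locate}
If $|\wh{r}_i|\ge\mu$, then $\Pr[i\notin\Lambda]=O(\theta)$.
\end{lemma}
\begin{proof}
Call a shift $a$ \emph{noisy} if $|Y_i(\sigma,a)-\wh{r}_i|>\theta\mu/4$.
By Lemma~\ref{l:point}, the fraction of noisy shifts has expectation
$O(\theta^2)$ over $\sigma$. So with probability $1-O(\theta)$ this
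fraction is at most $\theta$. Fix such a $\sigma$ and consider the bin
$j=h(i)$. The tests are now independent.

\emph{One test.} With probability at least $1-2\theta$, neither
$a_\ell$ nor $a_\ell+\beta_\ell$ is noisy. In that case
\[
  \left|\frac{\tilde u^{\ell}_j}{u^{\ell}_j}-\ex(i\beta_\ell/n)\right|
  =\left|\frac{Y_i(\sigma,a_\ell+\beta_\ell)}{Y_i(\sigma,a_\ell)}-1\right|
  \le\frac{\theta\mu/2}{3\mu/4}\le\theta,
\]
so $i$ passes test $\ell$. If $g$ passes too, then
$|\ex((g-i)\beta_\ell/n)-1|\le2\theta$, and so
$\dist{(g-i)\beta_\ell/n}\le\theta/2$. For $g\not\equiv i\pmod{2^\ell}$,
Claim~\ref{c:odd} with $M=2^\ell$ bounds the probability of this last
event by $2\theta$. Thus, for each such $g$,
\begin{equation}\label{e:separate}
  \Pr[i\text{ passes test $\ell$ and }g\text{ fails it}]\ge1-4\theta .
\end{equation}

\emph{One level.} A \emph{rival} at level $\ell$ is any residue
$g\not\equiv i$ modulo $2^\ell$ with $\pen_\ell(g)\le\pen_\ell(i)$,
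whether or not the search visits it. For $1\le d\le\ell$, there are
$2^{d-1}$ residues $g$ that agree with $i$ in the lowest $\ell-d$ bits
and differ in the next one. The first $\ell-d$ tests treat such a $g$
and $i$ alike. Each of the other $d$ tests raises $\pen(g)-\pen(i)$ by
$1$ if the event in~\eqref{e:separate} occurs, and otherwise lowers it
by at most $1$. So $g$ is a rival only if that event fails for at least
half of these $d$ tests. By Claim~\ref{c:half}, the expected number of
rivals at level $\ell$ is at most
\[
  \sum_{d\ge1}2^{d-1}\cdot2^d(4\theta)^{\ceil{d/2}}
  \le\sum_{c\ge1}(64\theta)^c=O(\theta).
\]

\emph{The search.} The residue of $i$ can be discarded only at a level
with at least $D$ rivals. This has probability $O(\theta/D)$ at each
level, and $O(\theta)$ over all $D$ levels. Also, with probability
$1-O(\theta)$ there is no rival at level $D$. Outside these events the
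search ends with $g\equiv i\pmod{n/B}$. Dividing $\sigma i\bmod n$ by
$n/B$ then gives quotient $j$ and remainder $\sigma g\bmod n/B$, so bin
$j$ adds $i$ to $\Lambda$.
\end{proof}

\subsection{Properties of \textsc{EstimateValues}}

\begin{lemma}\label{l:estimate}
For any fixed $\Lambda$ of size $B$, the expected number of
$i\in\Lambda$ with $|\wh{w}_i-\wh{r}_i|>\mu$ is at most $\theta K$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:point}, each of the $m$ estimates of $\wh{r}_i$ is off
by more than $\mu/2$ with probability $O(\theta^4)\le\theta^2/4$. If
fewer than half of them are, then both medians are off by at most
$\mu/2$, and $|\wh{w}_i-\wh{r}_i|\le\mu$. By Claim~\ref{c:half}, this
fails with probability at most $\theta^m\le\eps\theta^6=\theta K/B$.
\end{proof}

\subsection{Properties of \textsc{SparseFFT}}

\begin{lemma}\label{l:round}
With probability $1-O(\sqrt\theta)$, the update $\wh{w}_J$ of the round
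satisfies
\[
  \Err^2\bigl(\wh{r}-\wh{w}_J,\ \tfrac12\sqrt\theta\,K\bigr)\le(1+13\eps\theta)N.
\]
\end{lemma}
\begin{proof}
Let $X$ consist of the $i\in S\setminus\Lambda$ with $|\wh{r}_i|>\mu$
and the $i\in\Lambda$ with $|\wh{w}_i-\wh{r}_i|>\mu$.
Lemmas~\ref{l:locate} and~\ref{l:estimate} give $\E|X|=O(\theta K)$.
Hence $|X|\le\frac12\sqrt\theta K$ with probability $1-O(\sqrt\theta)$.
Assume this. It suffices to bound the squared norm of
$\wh{r}-\wh{w}_J$ outside $X$. Put $\tau=\min_{i\in J}|\wh{w}_i|$ and
$b=\max(\tau-\mu,0)$, and split the coordinates outside $X$ into three
groups.
\begin{itemize}
\item Those in $J$ have error at most $\mu$. They contribute at most
  $5K\mu^2$.
\item Those in $S\setminus J$ have $|\wh{r}_i|\le\tau+\mu\le b+2\mu$,
  whether or not they lie in $\Lambda$. They contribute at most
  $K(b+2\mu)^2\le2Kb^2+8K\mu^2$.
\item The rest contribute at most
  $N-\sum_{i\in J\setminus S}|\wh{r}_i|^2\le N-2Kb^2$. Indeed,
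  $J\setminus(S\cup X)$ has at least $2K$ elements, and each has
  $|\wh{r}_i|\ge b$.
\end{itemize}
The total is at most $N+13K\mu^2=(1+13\eps\theta)N$.
\end{proof}

\begin{theorem}\label{thm:general}
For every $x\in\mathbb{C}^n$, \textsc{SparseFFT} returns an
$O(k)$-sparse vector $\wh{z}$ that satisfies
\[
  \norm{2}{\wh{x}-\wh{z}}\le(1+\eps)\Err(\wh{x},k)+\delta\norm{2}{\wh{x}}
\]
with probability at least $2/3$. It always takes
$O(\frac k\eps\log(n/k)\log(n/\delta))$ time.
\end{theorem}
\begin{proof}
For $x=0$ the output is $0$, so assume $x\ne0$. Set
\[
  N_0=\Err^2(\wh{x},k)+n\Delta^2,\qquad N_{q+1}=(1+13\eps\theta_q)N_q .
\]
Suppose that $\Err^2(\wh{r},K_q)\le N_q$ before round $q$, as is true
for $q=0$. By Lemma~\ref{l:round}, $\Err^2(\wh{r},K_{q+1})\le N_{q+1}$
after the round, except with probability $O(\sqrt{\theta_q})$.
By~\eqref{e:rounds}, for small $\theta_0$ these probabilities add up to
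less than $1/3$, and $N_R\le e^{\eps/2}N_0\le(1+\eps)N_0$. Since
$K_R<1$, with probability at least $2/3$ we get
\[
  \norm{2}{\wh{x}-\wh{z}}\le\sqrt{N_R}\le(1+\eps)\Err(\wh{x},k)+2\sqrt n\,\Delta .
\]
The last term is at most
$2ne^{-s^2}\norm{2}{\wh{x}}\le\delta\norm{2}{\wh{x}}$.

The list $\wh{z}$ never has more than $\sum_q5K_q\le20k$ entries. Since
$B_0\ge k/\eps$, the number of calls to \textsc{HashToBins} in round $q$
is
\[
  2\log(n/B_q)+m=O(\log(n/k)+q).
\]
With linear-time selection, the searches in a round take
$O(BD^2)=O(D\cdot s^2B)$ time, and the estimates take $O(m\cdot sB)$
time. Both are within the bound of Lemma~\ref{l:hash} for these calls,
as is the $O(\log n)$ cost of inverting $\sigma$. The total time is
therefore
\[
  \sum_{q<R}O\bigl((\log(n/k)+q)(2^{-q}s^2B_0+sk)\bigr)
  =O\bigl((s^2B_0+R^2sk)\log(n/k)\bigr).
\]
Here $R^2=O((\log\log n)^2)=O(s)$, $B_0=O(k/\eps)$ and
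$s^2=O(\log(n/\delta))$, which gives the stated bound.
\end{proof}

\section{Efficient construction of the window function}\label{sec:window}

\begin{proof}[Proof of Lemma~\ref{l:window}]
Let $\varphi(y)=e^{-\pi y^2}$ and
$\psi(v)=\sum_{l=0}^s\varphi(sv-l)$. As $\varphi$ is unimodal,
$\psi\le\max\varphi+\int\varphi=2$. For $v\in[0,1]$ some $l$ has
$|sv-l|\le1/2$, so $\psi(v)\ge e^{-\pi/4}>0.4$. This proves the bounds
on $W$.

The function $\Psi(v)=\sum_{c\in\Z}\psi(v+cB)$ is smooth and has period
$B$. Since $\varphi$ is its own Fourier transform, the Fourier series
of $\Psi$ is $\sum_{t\in\Z}G_t\,\ex(tv/B)$, with
\[
  G_t=\frac1B\int_{\R}\psi(v)\,\ex(-tv/B)\,dv
     =\frac1{sB}\,\varphi\Bigl(\frac t{sB}\Bigr)\sum_{l=0}^s\ex\Bigl(-\frac{lt}{sB}\Bigr).
\]
The last sum is geometric, so $G_t$ can be computed in $O(1)$ time.

Two errors remain, and for both we use
$\int_s^\infty\varphi\le\varphi(s)/2$. First, dropping the terms with
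$|t|>s^2B$ changes the series by at most
$2(s+1)\int_s^\infty\varphi\le(s+1)\varphi(s)$. Second, $\Psi(v)-W(v)$
is the sum of the terms $\varphi(s(v+cB)-l)$ with $v+cB\notin[-1,2)$.
For each $l$, their arguments have absolute value at least $s$ and are
at least $1$ apart. These terms therefore add up to at most
$2(\varphi(s)+\int_s^\infty\varphi)\le3\varphi(s)$ for each $l$. The
total error is at most $4(s+1)e^{-\pi s^2}\le e^{-s^2}$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{itemize}
\item Our argument does not address the question from~\cite{HIKP} of
  whether general signals can be handled in $O(k\log n)$ time.
\item The tests~\eqref{e:test} use the chain of subgroups of $\Z_n$. Is
  there an equally short location argument when $n$ is prime?
\item The constant $\theta_0^{-5}$ in the number of bins is far too
  large for practical use. How small can it be made, for instance by
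  using the size of the mismatch in~\eqref{e:test} as the penalty?
\end{itemize}

\end{document}
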